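\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\ext}{{\rm Ext}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mod}{{\rm Mod}^{\pm}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Inaccessible points of the extremal length boundary]{Generic points of the extremal length boundary of Teichm\"uller space are inaccessible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In complex dimension at least two, the horofunction boundary of the Teichm\"uller distance has an open dense subset no point of which is the limit of a continuous path or of a quasi-geodesic ray. The compactification is not locally connected at these points. The reason is that the projection to moduli space extends continuously to them. The main ingredient is a rigidity theorem: the extremal lengths of the weightings of one pants decomposition determine a Riemann surface.
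\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $X$ be a Riemann surface of genus $g$ with $m$ punctures, and put $\xi=3g-3+m$. We write $T(X)$ for its Teichm\"uller space, $d_T$ for the Teichm\"uller distance and $x_0$ for the basepoint. A point of the metric (or horofunction) boundary is a \emph{Busemann point} if an almost geodesic ray converges to it \cite{Rie}. For $\xi=1$ the space is a hyperbolic plane, and all boundary points are of this kind.

For $\xi\ge2$, Miyachi \cite{Mi2} proved that non-Busemann points exist. Walsh \cite{W1} obtained this by another method, and showed that the Busemann points are exactly the limits of Teichm\"uller rays. Azemar \cite{Az} proved that they are not dense in the boundary, and Azemar and Fortier Bourque \cite{AFB} proved that they are nowhere dense. For Thurston's asymmetric metric, by contrast, every horofunction is a Busemann point \cite{W2}.

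\subsection{Results}
The theorems above say that many points cannot be reached along a shortest path. We show that most points cannot be reached along any path. A sequence $\{y_n\}$ has \emph{bounded steps} if $\sup_nd_T(y_n,y_{n+1})<\infty$. Quasi-geodesic rays may have arbitrary constants and need not be continuous.

\begin{theorem}[Inaccessible points]\label{thm:main}
Let $\xi\ge2$. The metric boundary of $(T(X),d_T)$ has an open dense subset $\Omega$ no point of which is the limit of a continuous path $[0,\infty)\to T(X)$, or of a quasi-geodesic ray. Moreover, the limits of sequences with bounded steps form a meagre subset of the boundary.
\end{theorem}

By Walsh's characterization of Busemann points, this contains the existence, non-density and nowhere density theorems just quoted.

\begin{corollary}\label{cor:lc}
The metric compactification of $(T(X),d_T)$ is not locally connected at any point of $\Omega$.
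\end{corollary}

We do not determine which points outside $\Omega$ are limits of paths.

The Teichm\"uller spaces of types $(1,2)$ and $(2,0)$ are isometric to those of types $(0,5)$ and $(0,6)$. So \emph{we assume from now on that $2g+m\ge5$}.

\subsection{The Gardiner-Masur boundary}
Let $\mathcal S$ be the set of essential non-peripheral simple closed curves, called simply curves. Gardiner and Masur \cite{GM} compactified $T(X)$ by the projective classes of the functions $\ext_y^{1/2}$ on $\mathcal S$. Liu and Su \cite{LS} identified their boundary $\partial_{GM}T(X)$ with the metric boundary.

Take $y\in T(X)$, a pants decomposition $\{\alpha_1,\dots,\alpha_\xi\}$ and weights $w_j>0$. The sequence $\prod_jT_{\alpha_j}^{\lfloor nw_j\rfloor}y$, where $T_\alpha$ is the Dehn twist, has bounded steps. It converges to the class of
\begin{equation}\label{eq:twistpoint}
F\mapsto\ext_y\Big(\sum_jw_j\,i(F,\alpha_j)\,\alpha_j\Big)^{1/2}.
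\end{equation}
These limits were introduced by Fortier Bourque \cite{FB} and are the main examples in \cite{Az,AFB}. We call them \emph{twist points}. Let $\Mod$ be the extended mapping class group, which may permute the punctures.

\begin{theorem}[Convergence in moduli space]\label{thm:main2}
There is an open dense set $\Omega\subset\partial_{GM}T(X)$, containing all twist points, with the following properties.
\begin{enumerate}
\item The projection $T(X)\to T(X)/\Mod$ extends continuously to $T(X)\cup\Omega$.
\item If a sequence $\{y_n\}$ with bounded steps converges to $p\in\Omega$, then $p$ is a twist point and $d_T(x_0,y_n)\le\log n+O(1)$.
\end{enumerate}
\end{theorem}

\subsection{Plan of this paper}
Section 2 collects background. Section 3 is the core of the paper. There we use the Ax--Schanuel theorem for periods to show that extremal length on a maximal simplex of foliations determines the surface. Sections 4 and 5 supply two tools: a formula for limits of extremal length, and an approximation by twist points. The theorems are proved in \S6.

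\section{Extremal length and Teichm\"uller theory}

\subsection{Extremal length}
Let $\MF\subset\R^{\mathcal S}$ be the space of measured foliations. For $F\in\MF$ there is a unique integrable holomorphic quadratic differential $J_{F,y}$ on $y$ with vertical foliation $F$. It depends continuously on $F$, and $\ext_y(F)=\|J_{F,y}\|$ \cite{HM,Gar,Ker}. We have
\begin{equation}\label{eq:dual}
i(F,H)^2\le\ext_y(F)\,\ext_y(H).
\end{equation}
For $F\ne0$, equality holds exactly when $H$ is a multiple of the horizontal foliation of $J_{F,y}$ \cite[Theorem 5.1]{GM}.

Put $K_y=e^{2d_T(x_0,y)}$ and $\E_y=(\ext_y/K_y)^{1/2}$. Each $p\in\partial_{GM}T(X)$ is represented by a function $\E_p$ on $\MF$ such that $\E_{y_n}\to\E_p$ locally uniformly whenever $y_n\to p$ \cite{Mi1,LS,W1}. We abbreviate $K_{y_n}$ to $K_n$.

For a multitwist $\phi=\prod_jT_{\alpha_j}^{n_j}$ and $F,H\in\MF$, \cite[Lemma 4.2]{Iv} gives
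\begin{equation}\label{eq:twist}
\Big|i(\phi F,H)-\sum_j|n_j|\,i(F,\alpha_j)i(H,\alpha_j)\Big|\le i(F,H)+2\sum_ji(F,\alpha_j)i(H,\alpha_j).
\end{equation}

\subsection{Simplices of measured foliations}
A foliation is \emph{indecomposable} if it is a weighted curve or one minimal component with an ergodic measure. Every foliation is uniquely a sum of projectively distinct indecomposable ones. If $G$ is indecomposable and $i(H,\cdot)\le i(G,\cdot)$, then $H$ is a multiple of $G$ \cite[\S6]{W2}.

A \emph{simplex} $\Delta\subset\MF$ is the cone spanned by projectively distinct indecomposable foliations $G_1,\dots,G_k$, its \emph{vertices}, with $i(G_j,G_l)=0$. The vertices are linearly independent, and $k\le\xi$ (see for instance \cite[Theorem C]{LM}). Any family of foliations with vanishing mutual intersection numbers lies in a simplex. We call $\Delta$ \emph{maximal} if $k=\xi$. It then contains every foliation that has zero intersection with its vertices. Put
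$$u_\Delta(F)=(i(F,G_1),\dots,i(F,G_k)).$$

A \emph{parametrization} of $\Delta$ over a non-empty open set $U\subset\R^k$ is a linear isomorphism $A:\R^k\to{\rm span}\,\Delta$ with $A(U)\subset\Delta$. Given $y\in T(X)$, let $F_u$ be the horizontal foliation of $J_{Au,y}$. Define $E:U\to\R$ and $\ell:U\to\R^k$ by
\begin{equation}\label{eq:El}
E(u)=\ext_y(Au),\qquad\ell(u)\cdot v=i(F_u,Av),
\end{equation}
where the intersection number is extended linearly.

\begin{lemma}\label{lem:grad}
We have $\nabla E=2\ell$, and $\ell$ is an open embedding. In particular, $u_\Delta(\MF)$ has non-empty interior.
\end{lemma}

\begin{proof}
We have $\ext_y(F_u)=E(u)=\ell(u)\cdot u$. By \eqref{eq:dual} and its equality case, $2\ell(u)\cdot v<E(u)+E(v)$ for $u\ne v$ in $U$. Hence
$$2\ell(u)\cdot(v-u)<E(v)-E(u)<2\ell(v)\cdot(v-u).$$
Since $\ell$ is continuous, $\nabla E=2\ell$. Also $\ell$ is injective, and so it is open by invariance of domain. For $Au=\sum u_jG_j$ we have $\ell(u)=u_\Delta(F_u)$.
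\end{proof}

\section{Rigidity of extremal length on a maximal simplex}

\begin{theorem}[Rigidity]\label{thm:rigid}
Let $A$ parametrize a maximal simplex over $U$, let $y\in T(X)$, and put $E(u)=\ext_y(Au)$.
\begin{enumerate}
\item There is no $v\in\R^\xi\setminus\{0\}$ such that $\partial_vE$ is linear on $U$.
\item Suppose that $A'$ also parametrizes a maximal simplex over $U$, and that $E(u)=\ext_{y'}(A'u)$ on $U$. Then $y'=fy$ and $A'=fA$ for some $f\in\Mod$.
\end{enumerate}
\end{theorem}

\subsection{The idea}
The inverse of $\nabla E$ can be written in terms of periods of quadratic differentials on $y$ and on its mirror image. An identity between extremal lengths therefore becomes a linear relation between period functions. The Ax--Schanuel theorem shows that such a relation comes from an algebraic correspondence. We then show that the correspondence is a linear isometry of spaces of quadratic differentials, up to scale.

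\subsection{Periods and monodromy}\label{ss:periods}
Let $Y$ be a surface of type $(g,m)$. The space $Q(Y)$ of integrable holomorphic quadratic differentials is the space of sections of a line bundle on the compactification $\overline Y$. This bundle has degree $4g-4+m\ge2g+1$, so it is very ample. Let $Q^\circ(Y)$ consist of the differentials with only simple zeros and with a pole at each puncture.

For $q\ne0$ consider the smooth compact double cover of $\overline Y$ on which $\sqrt{-q}$ is a holomorphic $1$-form. Let $V_q$ be the anti-invariant part of its first complex cohomology, let $\langle\,,\rangle$ be half the cup product, and put $\omega(q)=[\sqrt{-q}]$. With this convention $|\im\sqrt{-q}|$ is the measure of the vertical foliation of $q$. By the Riemann--Hurwitz formula, $\dim V_q=2\xi$ for $q\in Q^\circ(Y)$, and $\dim V_q<2\xi$ otherwise.

Over $Q^\circ(Y)$ these spaces form a polarized integral variation of Hodge structure $V$. Its flat connection is algebraic with regular singularities \cite{D1}, and $\omega$ is an algebraic section. The derivative $\partial_\varphi\omega=[-\varphi/(2\sqrt{-q})]$ is an isomorphism $Q(Y)\to V_q^{1,0}$, and
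\begin{equation}\label{eq:norms}
\|q\|=\langle\re\omega,\im\omega\rangle,\qquad
h_q(\varphi):=\int_Y\frac{|\varphi|^2}{|q|}=4\langle\re\partial_\varphi\omega,\im\partial_\varphi\omega\rangle.
\end{equation}

By very ampleness, a general line $q_t=q'+tq''$ is a Lefschetz pencil. That is, $q',q''\in Q^\circ(Y)$ have no common zero, and exactly one collision occurs at each of the finitely many \emph{special values} $t_0$ with $q_{t_0}\notin Q^\circ(Y)$. Up to a unit, its local form is $(z^2-(t-t_0))dz^2$ or $(z-(t-t_0))dz^2/z$. Integration in these models gives
\begin{equation}\label{eq:log}
\|q_t\|\,h_{q_t}(\varphi)=O\big(\log(1/|t-t_0|)\big)\qquad(t\to t_0).
\end{equation}
Away from the special values the left side is bounded, also as $t\to\infty$.

The next proof follows the Kazhdan--Margulis argument in \cite[\S5]{D3}.

\begin{lemma}\label{lem:mono}
The monodromy of $V$ is Zariski dense in $\Sp=\Sp(2\xi,\C)$.
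\end{lemma}

\begin{proof}
Take a general line, and join $0$ to its special values by arcs that meet only at $0$. The preimage of this tree under $-q'/q'':\overline Y\to\mathbb P^1$ cuts $\overline Y$ into discs. Delete the lifted arcs that end neither at a critical point nor at a puncture. There remains a connected graph which still cuts $\overline Y$ into discs. Its vertices are the zeros and poles of $q'$. It has no loops, and it has one edge for each special value.

The preimage of an edge in the double cover is the vanishing cycle $e$ of that special value. The complementary discs lift to discs, so these cycles span the anti-invariant homology, which we identify with $V_{q'}$. Two edges with exactly one common vertex give cycles with non-zero intersection. The graph is connected and has at least three vertices. Hence any two vanishing cycles are joined by a chain of vanishing cycles with non-zero consecutive intersections.

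Let $\mathfrak g\subset\mathfrak{sp}(V_{q'})={\rm Sym}^2V_{q'}$ be the Lie algebra of the Zariski closure of the monodromy. The local monodromy is the Dehn twist about $e$ or its square, so $e^2\in\mathfrak g$. The bracket $[x^2,e^2]$ is a non-zero constant times $\langle x,e\rangle xe$. Thus, if ${\rm Sym}^2W\subset\mathfrak g$ and $e\not\perp W$, then ${\rm Sym}^2(W+\C e)\subset\mathfrak g$. Induction gives $\mathfrak g={\rm Sym}^2V_{q'}$.
\end{proof}

In particular, the values of $\omega$ on any small ball span $V$, since their span is invariant under monodromy.

\subsection{Charts and cubic forms}\label{ss:charts}
Give $\C^\xi\oplus\C^\xi$ the symplectic form $a\cdot b'-b\cdot a'$. A \emph{chart} on $Y$ over a ball $O\subset\C^\xi$ is a holomorphic map $q:O\to Q^\circ(Y)$, together with a flat real symplectic trivialization of $q^*V$ in which
$$\omega(q(a))=(a,b(a)).$$
The graph of $\tau=db$ is $V^{1,0}$, so $\tau$ is symmetric. The symmetric trilinear form
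$$C(x,y,z)=x\cdot\partial_y\partial_zb=\langle\partial_x\omega,\partial_y\partial_z\omega\rangle$$
is the cubic of Donagi and Markman \cite{DM}. Since $b$ is homogeneous of degree one, $C(a,\cdot,\cdot)=0$ at the point $a$. Since $\omega$ spans $V$, the map $b$ is not linear, and $C\not\equiv0$.

Two charts on $Y_1,Y_2$ over $O$ are \emph{equivalent} if $q_2(a)=\theta f_*q_1(a)$ for a conformal map $f:Y_1\to Y_2$ and a constant $\theta>0$. Then $C_2=\theta C_1$.

Let $\Fr(Y)\to Q^\circ(Y)$ be the algebraic bundle of complex symplectic frames of $V$. Extending a frame flatly, we can write $\omega=(a,b)$ near its base point. On the Zariski open subset of $\Fr(Y)$ where $a$ is a local coordinate, the values of $a,\tau,C$ at the base point are regular functions, because the connection is algebraic. A chart defines an open piece of a flat leaf of $\Fr(Y)$. This piece is Zariski dense by Lemma \ref{lem:mono}. We shall use two changes of frame:
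\begin{itemize}
\item $(a,b)\mapsto(k^{-1}a,k^Tb)$, with $k\in{\rm GL}(\xi,\C)$, replaces $C$ by $C(k\cdot,k\cdot,k\cdot)$;
\item $(a,b)\mapsto(a,b+Sa)$, with $S$ symmetric, adds $S$ to $\tau$ and preserves $C$.
\end{itemize}

\subsection{Independence of cubic forms}
We need two known theorems.

\smallskip
\noindent\textbf{Ax--Schanuel theorem} (\cite[Theorem 1.3]{BT}; see also \cite[Theorem A]{BCFN}). \emph{Consider a polarizable integral variation of Hodge structure on a smooth irreducible variety $Z$. Let $\mathbf G$ be the identity component of the Zariski closure of its monodromy. If a connected complex submanifold $N$ of a flat leaf of the frame bundle has Zariski dense projection to $Z$, then its Zariski closure has dimension at least $\dim N+\dim\mathbf G$.}

\smallskip
\noindent\textbf{Royden's theorem} (in the form of \cite{EM}). \emph{For surfaces of type $(g,m)$ with $2g+m\ge5$, every complex linear isometry of $Q(Y_1)$ onto $Q(Y_2)$ is a unimodular multiple of $f_*$ for a conformal map $f:Y_1\to Y_2$.}

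\begin{proposition}\label{prop:indep}
Let $q_1,\dots,q_r$ be pairwise inequivalent charts over $O$, and let $v\in\C^\xi\setminus\{0\}$. Then the matrix valued functions $C_j(v,\cdot,\cdot)$ on $O$ are linearly independent over $\C$.
\end{proposition}

\begin{proof}
Let $Z$ be the smooth locus of the Zariski closure of $(q_1,\dots,q_r)(O)$ in $\prod Q^\circ(Y_j)$. Shrinking $O$, we assume that it maps into $Z$. Let $\mathbf G\subset\Sp^r$ be the connected algebraic monodromy group of $\bigoplus V_j$ on $Z$. Since $Z$ dominates each factor, $\pi_1(Z)$ has image of finite index in each $\pi_1(Q^\circ(Y_j))$. So $\mathbf G$ surjects onto each copy of $\Sp$. In Steps 1 and 2 we show that $\mathbf G=\Sp^r$.

\smallskip\noindent\emph{Step 1.} Suppose that $\mathbf G\ne\Sp^r$. By Goursat's lemma for simple Lie algebras, the Lie algebra of $\mathbf G$ projects to the graph of an isomorphism in some pair of factors, say the first two. All automorphisms of $\mathfrak{sp}$ are inner. Hence, on a finite \'etale cover $Z'$ of $Z$, the flat homomorphisms $V_1\to V_2$ form a line. By the theorem of the fixed part \cite[\S4.1]{D2}, this line is a rational Hodge structure, necessarily of type $(0,0)$. We obtain a real flat isomorphism $L:V_1\to V_2$ which preserves $V^{1,0}$. By Schur's lemma and positivity, it multiplies the symplectic form by a constant $\theta>0$. It is algebraic, since the connections are regular.

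In the given trivializations, write the first component of $L(a,b)$ as $L'a+L''b$, and put $M=L'+L''\tau_1$. Then $L\,\partial_y\omega_1=(My,\tau_2My)$. Differentiate in the direction $x$ and pair with $L\,\partial_z\omega_1$. As the graph of $\tau_2$ is Lagrangian, we get $\theta C_1(x,y,z)=C_2(x,My,Mz)$. Replacing $x$ by $Mx$ makes the right side symmetric. Therefore
\begin{equation}\label{eq:centroid}
C_1((L'+L''\tau_1)x,y,z)=C_1(x,(L'+L''\tau_1)y,z).
\end{equation}

By Zariski density, \eqref{eq:centroid} holds throughout $\Fr(Y_1)$ where it is defined. It is linear in $C_1$, and the ${\rm GL}(\xi,\C)$-orbit of a non-zero cubic spans all cubics. By the changes of frame in \S\ref{ss:charts}, it thus holds for every symmetric $\tau_1$ and every cubic $C_1$. Taking cubes of linear forms, we see that $L'+L''\tau$ preserves every hyperplane. So it is scalar for every symmetric $\tau$. Take $\tau=0$, and then $\tau$ of rank one. Since $\xi\ge2$, we find that $L'$ is scalar and $L''=0$. Rescale $L$ so that $L'=1$. Now $L\omega_1$ and $\omega_2$ lie in the graph of $\tau_2$ and have the same first component. Hence
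\begin{equation}\label{eq:L}
L\omega_1=\omega_2
\end{equation}
on $O$, and by algebraicity on all of $Z'$.

\smallskip\noindent\emph{Step 2.} Both $\omega_j$ are immersions in flat coordinates. So \eqref{eq:L} shows that the image of $Z$ in $Q^\circ(Y_1)\times Q^\circ(Y_2)$ has dimension $\xi$. Thus $\sigma=q_2\circ q_1^{-1}$ is a branch of a multivalued algebraic map. By \eqref{eq:norms} and \eqref{eq:L}, at a general point all of its branches satisfy
$$\|\sigma q\|=\theta\|q\|,\qquad h_{\sigma q}(d\sigma_q\varphi)=\theta h_q(\varphi).$$
The Cauchy--Schwarz inequality gives $\|d\sigma_q\varphi\|^2\le\theta^2\|q\|h_q(\varphi)$. By \eqref{eq:log}, the entries of $d\sigma$ along a general line are algebraic functions without poles, even at infinity. So they are constant. Hence $d\sigma$ is constant, and $\sigma/\theta$ is a linear isometry.

Royden's theorem gives $\sigma=\theta'f_*$ with $|\theta'|=\theta$. Then $L\omega_1$ is $\sqrt{\theta'}$ times the image of $\omega_1$ under the real isomorphism induced by a lift of $f$. Since $\omega_1$ spans $V_1$ and $L$ is real, $\sqrt{\theta'}$ is real. So the two charts are equivalent, contrary to assumption.

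\smallskip\noindent\emph{Step 3.} We now know that $\mathbf G=\Sp^r$. The charts embed $O$ in a flat leaf of $\prod\Fr(Y_j)$ over $Z$; call the image $N$. By the Ax--Schanuel theorem, the Zariski closure of $N$ has dimension at least $\xi+r\dim\Sp$. It lies in the subvariety $\{a_1=\dots=a_r\}$ of $\prod\Fr(Y_j)$, which is smooth along $N$ of exactly that dimension. Hence it contains a neighborhood of $N$ in this subvariety.

Suppose that $\sum c_jC_j(v,\cdot,\cdot)=0$ with $c_1\ne0$. Choose $a\in O\setminus\C v$ at which $C_1\ne0$. The relation persists when we change only the first frame, by any $k$ near the identity with $ka=a$. So $C_1(kv,ky,kz)=C_1(v,y,z)$. The form $C_1$ descends to $\C^\xi/\C a$, on which $k$ can induce any map near the identity. Scalar maps give $C_1(v,\cdot,\cdot)=0$. Then $C_1(kv,\cdot,\cdot)=0$ for all such $k$, so $C_1=0$ at $a$. This is a contradiction.
\end{proof}

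\subsection{The chart of a maximal simplex}
Let $A,U,y$ be as in Theorem \ref{thm:rigid}. Let $Y$ be the surface underlying $y$, and define $\ell$ by \eqref{eq:El}.

\begin{lemma}\label{lem:chart}
For every $u_0$ in an open dense subset of $U$, there is a chart $q$ on $Y$ over a ball centered at $\ell(u_0)$ such that, for $u$ near $u_0$,
$$q(\ell(u))=J_{Au,y},\qquad\im b(\ell(u))=u.$$
\end{lemma}

\begin{proof}
Write $J_u=J_{Au,y}$. Each $Av$ is a linear combination of the indecomposable components of $Au$. So it is represented by a bounded density $\rho_v$ with respect to the transverse measure of $J_u$, constant on each cylinder and on each ergodic component. The closed form $\rho_v\im\sqrt{-J_u}$ defines a real class $\iota_uv\in V_{J_u}$. The map $\iota_u$ is linear, and
\begin{equation}\label{eq:iota}
\iota_uu=\im\omega(J_u),\qquad\langle\iota_uv,\iota_uv'\rangle=0,\qquad\langle\re\omega(J_u),\iota_uv\rangle=\ell(u)\cdot v.
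\end{equation}

If $J_u\notin Q^\circ(Y)$, isotropic subspaces of $V_{J_u}$ have dimension less than $\xi$. Then $\ker\iota_u\ne0$, and $\ell(u)$ annihilates this kernel. Only countably many kernels occur. Indeed, fix $u_1\in U$. The vertical foliation of $J_u$ with the density $\rho_{u_1}$ represents $Au_1$, and its isotopy class determines $\ker\iota_u$. A Whitehead class contains only countably many isotopy classes. Since $\ell$ is open, it follows that $J_{u_0}\in Q^\circ(Y)$ for an open dense set of $u_0$.

Fix such a $u_0$ and put $\iota=\iota_{u_0}$. The period $\omega$ is a local coordinate near $J_{u_0}$ on the bundle of quadratic differentials over $T(X)$ \cite{Ve}. Triangulate $J_{u_0}$ by saddle connections. Each edge lifts to a cycle. A nearby differential with $\im\omega=\iota u$ therefore gives each edge the same transverse measure as the density $\rho_u$ does. So its vertical foliation is $Au$. In particular $\iota$ is injective.

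As $u$ varies, these differentials form a manifold of real dimension $3\xi$. Send each of them to the pair consisting of its Riemann surface and $u$. This map to $T(X)\times U$ is continuous, and injective by uniqueness of $J_{F,y}$. Hence it is open. We conclude that $\im\omega(J_u)=\iota u$ for $u$ near $u_0$.

Choose real symplectic coordinates with $\iota v=(0,v)$. By \eqref{eq:iota}, the first component of $\omega(J_u)$ is $\ell(u)$. By positivity, $V^{1,0}$ meets the complexification of a real Lagrangian subspace trivially. So the first component of $\omega$ is a local coordinate on $Q^\circ(Y)$, and its inverse is the desired chart.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Take a chart from Lemma \ref{lem:chart}. On the mirror image of $Y$ there is a chart $q^*(a)=\overline{q(\bar a)}$. The cup product changes sign, so $b^*(a)=-\overline{b(\bar a)}$. For real $a$,
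\begin{equation}\label{eq:inverse}
b(a)+b^*(a)=2\sqrt{-1}\,\ell^{-1}(a).
\end{equation}

(1) Suppose that $v\cdot\ell(u)=\lambda\cdot u$ with $v\ne0$. Since $\ell$ is open, $\lambda\ne0$. By \eqref{eq:inverse}, $\lambda\cdot(b+b^*)$ is linear, so $(C+C^*)(\lambda,\cdot,\cdot)=0$. If $q$ and $q^*$ are inequivalent, this contradicts Proposition \ref{prop:indep}. If they are equivalent, then $C+C^*$ is a positive multiple of $C$, which contradicts the case $r=1$.

(2) By Lemma \ref{lem:grad}, $(y,A)$ and $(y',A')$ have the same map $\ell$. Choose $u_0$ to which Lemma \ref{lem:chart} applies for both, with charts $q$ and $q'$. By \eqref{eq:inverse},
$$C+C^*=C'+C'^*.$$
Group the four charts into equivalence classes. Cubics in one class are positive multiples of each other. So Proposition \ref{prop:indep} forces $q'$ to be equivalent to $q$ or to $q^*$. Thus a conformal or anticonformal map $f:y\to y'$ satisfies $A'u=\sqrt\theta\,f(Au)$ near $u_0$. Comparing extremal lengths gives $\theta=1$, and linearity gives $A'=fA$.
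\end{proof}

\section{Extremal length along divergent sequences}

The calculation in this section is an asymptotically exact form of Minsky's estimate \cite{Min}. It uses the expansion of quadratic differentials in collars, as in \cite{Ma1}. For Teichm\"uller rays the limit was found by Kerckhoff \cite{Ker} and Walsh \cite{W1}.

\subsection{Normalized sequences}
The Deligne--Mumford space is compact. Hence, given a sequence $y_n$, we can pass to a subsequence and choose $\phi_n\in\Mod$ such that $x_n=\phi_n^{-1}y_n$ converges in the following sense. There are a multicurve $\Gamma$, possibly empty, and a conformal structure $X_\infty$ of finite type on $X\setminus\Gamma$ with these properties.
\begin{itemize}
\item The surface $x_n$ contains disjoint annuli $\{w\in\C/\mathbb Z:0\le\im w\le M_{\beta,n}\}$ with cores $\beta\in\Gamma$, and $M_{\beta,n}\to\infty$.
\item The complement of their middle circles converges smoothly to $X_\infty$ on compact sets, compatibly with the markings. The coordinates $w$ converge, up to translation, to logarithmic coordinates at the new punctures.
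\item For each $\beta$, a fixed curve $\delta_\beta$ crosses $\beta$ and no other curve of $\Gamma$. It is represented by $\kappa_\beta=i(\delta_\beta,\beta)$ segments $\re w={\rm const}$ and by arcs of bounded length outside the annuli.
\end{itemize}
The last property is arranged by composing $\phi_n$ with twists about $\Gamma$. We call such a sequence \emph{normalized}. If $\Gamma=\emptyset$, this means that $x_n\to X_\infty$ in $T(X)$.

Foliations on $X_\infty$ are taken componentwise, and extremal lengths are added. A simplex on $X_\infty$ has at most $\xi-|\Gamma|$ vertices.

Write $M=M_{\beta,n}$. A \emph{test sequence} $\eta=\{\eta_n\}$ is a sequence of weighted curves of one of three kinds:
$${\rm(a)}\ \ \delta,\qquad{\rm(b)}\ \ M^{1/2}\beta,\qquad{\rm(c)}\ \ \kappa_\beta^{-1}M^{-1/2}\,T_\beta^{\lfloor sM\rfloor}\delta_\beta.$$
Here $\delta$ is a curve in a component of $X_\infty$, $\beta\in\Gamma$ and $s\in\R$. We orient $T_\beta$ so that it adds $1$ to the displacement $\sqrt{-1}M$ of a crossing segment. Sequences of kinds (b) and (c) are \emph{attached to $\beta$}.

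\begin{lemma}\label{lem:degen}
Suppose that $\ext_{x_n}(F_n)$ is bounded. Along a subsequence there are $F_\infty\in\MF(X_\infty)$ and $z_\beta\in\C/\pm1$ such that
\begin{equation}\label{eq:extlimit}
\ext_{x_n}(F_n)\to\ext_{X_\infty}(F_\infty)+\sum_{\beta\in\Gamma}|z_\beta|^2,
\end{equation}
and such that, for every test sequence, $i(F_n,\eta_n)$ tends to
$${\rm(a)}\ \ i(F_\infty,\delta),\qquad{\rm(b)}\ \ |\re z_\beta|,\qquad{\rm(c)}\ \ |\re((s+\sqrt{-1})z_\beta)|.$$
\end{lemma}

We call $(F_\infty,(z_\beta))$ the \emph{limit data}. They are determined by the limits (a)--(c), and depend continuously on them.

\begin{proof}
Along a subsequence, $q_n=J_{F_n,x_n}$ converges on compact sets to an integrable differential $q_\infty$ on $X_\infty$. Let $F_\infty$ be its vertical foliation. In the annulus of $\beta$ write $q_n=f_n(w)dw^2$, and let $c_n$ be the constant Fourier coefficient of $f_n$. The functions $f_n$ are uniformly bounded near the boundary, so
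\begin{equation}\label{eq:fourier}
f_n(w)=c_n+O(e^{-2\pi d(w)}),
\end{equation}
where $d(w)$ is the distance to the boundary. Since $M|c_n|\le\|q_n\|$, we may assume that $Mc_n\to z_\beta^2$. Integrating \eqref{eq:fourier} gives \eqref{eq:extlimit}.

\smallskip\noindent\emph{Kind \rm(a).} Let $W$ be the component containing $\delta$. If $q_\infty=0$ on $W$, the claim is clear. Otherwise fix regular points $x,x'$ in the universal cover of $W$. Let $d_n$ and $d_\infty$ be their distances in the trees of vertical leaves of $q_n$ and $q_\infty$. A fixed path shows that $\limsup d_n\le d_\infty$.

For the reverse inequality, remove discs of $q_\infty$-radius $\epsilon$ about the zeros and punctures of $W$. The preimage $W_\epsilon$ of the remainder embeds in the universal cover of $x_n$, and each of its boundary components separates that cover. The $q_n$-geodesic from $x$ to $x'$, taken in the metric completion, realizes $d_n$ and has bounded length. Successively delete its portion between the first and last visits to each boundary component that it meets. For large $n$ there remain at most $N$ arcs, all in $W_\epsilon$. Here $N$ is independent of small $\epsilon$, because distinct boundary components are a definite distance apart.

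The total transverse $q_\infty$-measure of these arcs is at most $d_n+o(1)$. Each boundary component has diameter at most $2\epsilon$ in the tree of $q_\infty$. Thus $d_\infty\le\liminf d_n+2N\epsilon$, and $d_n\to d_\infty$. The intersection number with $\delta$ is its translation length $\max\{0,d(x,\delta^2x)-d(x,\delta x)\}$, so (a) follows.

\smallskip\noindent\emph{Kinds \rm(b) \it and \rm(c).} If $z_\beta=0$, use the middle circle and straight crossing segments as representatives. By \eqref{eq:fourier} both limits are zero.

Let $z_\beta\ne0$. Where $d(w)\ge\log M$ we have $f_n=c_n(1+O(M^{-5}))$. So $q_n$ has a flat cylinder $D_{\beta,n}$ containing $\{d(w)\ge\log M+1\}$, with area tending to $|z_\beta|^2$. Its core has holonomy $\pi_n=(1+o(1))\sqrt{c_n}$. As $i(F_n,\beta)=|\re\pi_n|$, we obtain (b).

The curve $T_\beta^k\delta_\beta$ is represented by $\kappa_\beta$ segments crossing $D_{\beta,n}$, and by arcs whose length is bounded independently of $k$ and $n$. The segments have holonomy $\sigma_n+k\pi_n$, where $\sigma_n=(1+o(1))\sqrt{-1}M\sqrt{c_n}$. We claim that
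$$I(k):=\kappa_\beta^{-1}i(F_n,T_\beta^k\delta_\beta)=|\re(\sigma_n+k\pi_n)|+O(1),$$
which implies (c). The representative gives the upper bound. If $\re\pi_n=0$, the cylinder consists of closed leaves of total measure $|\re\sigma_n|$, which gives the lower bound. Otherwise choose $k_0$ with $|\re(\sigma_n+k_0\pi_n)|\le|\pi_n|$. Then $I(k_0)=O(1)$, and \eqref{eq:twist} gives $I(k)\ge(|k-k_0|-2)|\re\pi_n|-I(k_0)$, as required.
\end{proof}

By the lemma and the sharpness of \eqref{eq:dual}, every test sequence has bounded extremal length on $x_n$.

\subsection{The limit function}
Let $y_n\to p\in\partial_{GM}T(X)$ be normalized. For a test sequence $\eta$, the foliations $K_n^{-1/2}\phi_n\eta_n$ have bounded extremal length on $x_0$. Pass to a subsequence along which they converge for all $\eta$, at first with $s$ rational. Call the limits $H_\eta$.

For $F\in\MF$ apply Lemma \ref{lem:degen} to $F_n=K_n^{-1/2}\phi_n^{-1}F$. The limits (a)--(c) equal $i(F,H_\eta)$. So the limit data, which we denote by $(\Psi F,(z_\beta(F)))$, do not depend on a further subsequence. It follows that $H_\eta$ exists for every real $s$ as well. Since $K_n\to\infty$, \eqref{eq:dual} gives
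\begin{equation}\label{eq:H}
i(H_\eta,H_{\eta'})=0,\qquad i(\cdot,H_\eta)\le{\rm const}\cdot\E_p.
\end{equation}

\begin{proposition}\label{prop:formula}
Let $\Delta$ be a simplex containing all $H_\eta$. There are $L_\beta\in\Delta$, a simplex $\Delta'$ on $X_\infty$ and a linear map $A$ into ${\rm span}\,\Delta'$ such that $\Psi F=Au_\Delta(F)\in\Delta'$ and $|z_\beta(F)|=i(F,L_\beta)$. Hence
$$\E_p(F)^2=\ext_{X_\infty}(Au_\Delta(F))+\sum_{\beta\in\Gamma}i(F,L_\beta)^2.$$
If $\eta$ is attached to $\beta$, then $H_\eta$ is a multiple of $L_\beta$.
\end{proposition}

\begin{proof}
Choose $F_0$ having positive intersection with all vertices of $\Delta$. One of the real linear forms in (b) and (c) vanishes at $z_\beta(F_0)$. The corresponding $H_\eta$ is then zero, so this form vanishes at every $z_\beta(F)$. Thus all $z_\beta(F)$ lie on one real line. This gives the assertions about $L_\beta$.

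For $H\in\MF(X_\infty)$, the function $F\mapsto i(\Psi F,H)$ is intersection with an element of $\Delta$. This holds for curves by (a), and in general by approximation. Such a function is zero if it vanishes at $F_0$. Apply this first to $H=\Psi F_0$, and then to $H=\Psi F_1$ for any $F_1$. We get $i(\Psi F,\Psi F_1)=0$, so the image of $\Psi$ lies in a simplex $\Delta'$. Finally, $i(\Psi F,\delta)=i(F,H_\delta)$ is linear in $u_\Delta(F)$. This defines $A$, and its image lies in ${\rm span}\,\Delta'$ by Lemma \ref{lem:grad}.
\end{proof}

\section{Approximation by twist points}

\subsection{Minimal components}
The convergence $\gamma_{j,r}\to G_j$ below is due to Lenzhen and Masur \cite[Theorem C]{LM}. We also need the estimate on intersection numbers. We obtain both from their idea that distinct ergodic measures separate along a Teichm\"uller ray.

\begin{lemma}\label{lem:LM}
Let $G_1,\dots,G_k$ be the vertices of a simplex that are not curves. There are sequences of weighted curves $\gamma_{1,r},\dots,\gamma_{k,r}$, for each $r$ disjoint from each other and from the remaining vertices, such that
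$$\gamma_{j,r}\to G_j,\qquad i(\gamma_{j,r},G_l)/i(\gamma_{j,r},G_j)\to0\quad(l\ne j).$$
\end{lemma}

\begin{proof}
Put $q=J_{G_1+\dots+G_k,x_0}$. It has no vertical cylinder. Up to a null set, $X$ is a disjoint union of Borel sets $X_j$, saturated by vertical leaves, on which $|dx|$ restricts to $G_j$. Choose $t_n\to\infty$ so that the corresponding points of the Teichm\"uller ray of $q$ are normalized, and so that the image differentials $q_n$ converge as in the proof of Lemma \ref{lem:degen}. Identify the surfaces by the Teichm\"uller maps, which preserve area. A \emph{piece} is a component of $X_\infty$ where $q_\infty\ne0$, or a cylinder $D_{\beta,n}$ with $z_\beta\ne0$. By \eqref{eq:extlimit}, the pieces carry all the area in the limit.

We note one fact about cylinders of bounded $q_n$-circumference. The horizontal $q$-length of their cores is non-zero and tends to zero. Only finitely many cylinder classes have bounded $q$-length, so the $q$-length of the cores tends to infinity.

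Consider axis-parallel squares of side $s_n$, isometrically immersed in the $q_n$-metric with multiplicity $O(s_n^2)$, where $e^{t_n}s_n\to\infty$ and $e^{-t_n}s_n\to0$. In the $q$-metric they are rectangles whose heights tend to infinity and whose widths tend to zero. Fix a continuous function on $\overline X$ with distinct means on the $X_j$. Its averages over any two vertical sections of such a rectangle differ by $o(1)$. By the ergodic theorem, outside a set of area $o(1)$, the average over a section through a point of $X_j$ is close to the mean on $X_j$. The multiplicity bound now shows that all but a proportion $o(1)$ of the square lies over a single $X_j$.

In a component of $X_\infty$ we apply this to small embedded squares. In $D_{\beta,n}$, with circumference $l_n$, we apply it to squares of side $\epsilon/l_n$. This is allowed because $e^{t_n}l_n\to\infty$ by the fact above. Chaining overlapping squares and passing to a subsequence, we find that each piece has all but $o(1)$ of its area in one $X_j$. Every $j$ occurs, since $X_j$ has positive area.

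Fix $j$ and a corresponding piece. It contains a flat $q_n$-cylinder $D_n$ with bounded circumference and with area bounded below. For a component of $X_\infty$ this holds because $q_\infty$ has a closed regular geodesic \cite{Ma2}, which persists for $q_n$. Let $\gamma_n$ be the core of $D_n$, weighted by the $q$-width of $D_n$. Cores from distinct pieces are disjoint. The cylinder is a union of vertical segments of equal length, so
$$\frac{i(\gamma_n,G_l)}{i(\gamma_n,G_j)}=\frac{{\rm area}(D_n\cap X_l)}{{\rm area}(D_n\cap X_j)}\to0.$$
The $q$-length of these vertical segments tends to infinity. A curve vertex has a vertical $q$-geodesic of fixed length, so it is disjoint from $\gamma_n$ for large $n$.

The weighted $q$-length of $\gamma_n$ is the area of $D_n$. Hence a subsequence converges to some $H\ne0$. Represent a curve $\delta$ by horizontal and vertical segments. The direction of $D_n$ tends to the vertical, so $i(\gamma_n,\delta)\le\int_{\delta\cap D_n}|dx|+o(1)$. Average over small vertical translates of the horizontal segments, and use ${\rm area}(D_n\setminus X_j)\to0$. This gives $i(H,\delta)\le\int_{\delta\cap X_j}|dx|$. Taking the infimum over representatives, $i(H,\cdot)\le i(G_j,\cdot)$. So $H$ is a positive multiple of $G_j$, and we rescale.
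\end{proof}

With these curves put
\begin{equation}\label{eq:Theta}
\Theta_rF=\sum_j\frac{i(F,\gamma_{j,r})}{i(G_j,\gamma_{j,r})}\,\gamma_{j,r}.\qquad\text{Then }\ i(\Theta_rF,G_l)\to i(F,G_l)\ \text{ as }r\to\infty.
\end{equation}

\subsection{Foliated annuli and twisting numbers}

\begin{proposition}\label{prop:dense}
Twist points are dense in $\partial_{GM}T(X)$.
\end{proposition}

\begin{proof}
Take $y_n\to p$ and $\Delta$ as in Proposition \ref{prop:formula}. Pass to a subsequence such that, for each curve vertex $\alpha$, the number $K_n\ext_{y_n}(\alpha)$ either tends to infinity (\emph{type} I) or is bounded (\emph{type} II). We define weights $w_{\alpha,n}\ge0$ in each case.

Realize foliations as geodesic laminations on $X$. Take a closed collar of $\alpha$ slightly thinner than the standard one, and an orthogonal cross-cut $I_\alpha$. If $H_n\to H\in\Delta$, then the mass $H_n(I_\alpha)$ tends to the coefficient of $\alpha$ in $H$.

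\smallskip\noindent\emph{Type} I. A curve $\delta\ne\alpha$ meets the collar in $i(\delta,\alpha)$ disjoint crossing arcs. If there are any, let ${\rm tw}(\delta)$ be the signed winding number of one of them. Counting crossings in the collar gives
\begin{align*}
\delta(I_\alpha)&=(|{\rm tw}(\delta)|+O(1))\,i(\delta,\alpha),\\
i(\delta,\delta')&\ge(|{\rm tw}(\delta)-{\rm tw}(\delta')|-O(1))\,i(\delta,\alpha)\,i(\delta',\alpha).
\end{align*}
By the sharpness of \eqref{eq:dual}, choose curves $\delta_n$ with $\ext_{y_n}(\delta_n)\ext_{y_n}(\alpha)\le2\,i(\delta_n,\alpha)^2$. Put $w_{\alpha,n}=|{\rm tw}(\delta_n)|$. The two estimates and \eqref{eq:dual} give, for every weighted curve $H$,
\begin{equation}\label{eq:weight}
|H(I_\alpha)-w_{\alpha,n}i(H,\alpha)|\le O(i(H,\alpha))+\left(\frac{2\,\ext_{y_n}(H)}{\ext_{y_n}(\alpha)}\right)^{1/2}.
\end{equation}
(If $i(H,\alpha)=0$, this is immediate.)

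Weighted curves with $\ext_{y_n}(H)\le1/K_n$ form a bounded set in $\MF$. So $w_{\alpha,n}i(H,\alpha)$ is uniformly bounded on them. By the sharpness of \eqref{eq:dual}, $\ext_{y_n}(w_{\alpha,n}\alpha)=O(K_n)$. Moreover, \eqref{eq:weight} shows that $w_{\alpha,n}\,i(K_n^{-1/2}\phi_n\eta_n,\alpha)$ tends to the coefficient of $\alpha$ in $H_\eta$.

\smallskip\noindent\emph{Type} II. Here $\ext_{y_n}(\alpha)\to0$, so we may assume that $\phi_n^{-1}\alpha=\beta\in\Gamma$. Applying \eqref{eq:dual} to $\beta$ and a test sequence of kind (c) gives $1/M_{\beta,n}=O(\ext_{y_n}(\alpha))=O(1/K_n)$. So for the sequence of kind (b), $H_\eta$ is a non-zero multiple of $\alpha$. Hence $L_\beta=c\alpha$ with $c>0$. Put $w_{\alpha,n}=c(M_{\beta,n}K_n)^{1/2}$. Again $\ext_{y_n}(w_{\alpha,n}\alpha)=O(K_n)$.

\smallskip
Now fix $F\in\MF$, and put
$$F_{r,n}=\Theta_rF+\sum_\alpha w_{\alpha,n}\,i(F,\alpha)\,\alpha.$$
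For fixed $r$ we compute the limit data of $K_n^{-1/2}\phi_n^{-1}F_{r,n}$.

Let $\eta$ be attached to a curve $\beta=\phi_n^{-1}\alpha$ of type II. Then $H_\eta$ is a multiple of $\alpha$, so only the term of $\alpha$ contributes. The limit is $0$ for kind (b) and $c\,i(F,\alpha)$ for kind (c). So the limit datum at $\beta$ has modulus $c\,i(F,\alpha)=|z_\beta(F)|$.

For any other $\eta$, the curves $\phi_n\eta_n$ miss the collars of type II. So $H_\eta=\sum h_\alpha\alpha+\sum h_jG_j$ involves only curves of type I. The limit of intersection numbers is
$$\sum h_\alpha\,i(F,\alpha)+\sum h_j\,i(\Theta_rF,G_j).$$
By \eqref{eq:Theta}, it tends to $i(F,H_\eta)$ as $r\to\infty$. Therefore the remaining limit data tend to those of $F$, and \eqref{eq:extlimit} yields
$$\lim_{r\to\infty}\lim_{n\to\infty}K_n^{-1}\ext_{y_n}(F_{r,n})=\E_p(F)^2.$$
The function $F\mapsto\ext_{y_n}(F_{r,n})^{1/2}$ has the form \eqref{eq:twistpoint}, possibly with some weights zero. It is a limit of such functions with positive weights. So $p$ is a limit of twist points.
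\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:main2}}

\subsection{The set $\Omega$}
Let $\Omega$ consist of the boundary points $p$ for which
$$\E_p^2=\ext_y\circ\Psi,\qquad\Psi=A\circ u_\Delta:\MF\to\Delta',$$
where $y\in T(X)$, the simplices $\Delta$ and $\Delta'$ are maximal, and $A:\R^\xi\to{\rm span}\,\Delta'$ is a linear isomorphism. Twist points belong to $\Omega$. So $\Omega$ is dense by Proposition \ref{prop:dense}.

\begin{proposition}\label{prop:conv}
Let $p\in\Omega$ be given by $(y,\Psi)$, and let $y_n\to p$. There are $\phi_n\in\Mod$ such that
$$\phi_n^{-1}y_n\to y,\qquad K_n^{-1/2}\phi_n^{-1}F\to\Psi F\quad(F\in\mathcal S).$$
\end{proposition}

\begin{proof}
The convergence takes place in the metrizable space $T(X)\times\MF^{\mathcal S}$. So it suffices to treat some subsequence of any given subsequence, and we may assume that the sequence is as in \S4.2. The function $\E_p$ vanishes on $\Delta$. By \eqref{eq:H} and maximality, all $H_\eta$ lie in $\Delta$. Let $U$ be an open ball in $u_\Delta(\MF)$. Proposition \ref{prop:formula} gives a linear map $A'$ and linear forms $\lambda_\beta$ with
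$$\ext_y(Au)=\ext_{X_\infty}(A'u)+\sum_{\beta\in\Gamma}\lambda_\beta(u)^2\qquad(u\in U).$$
The derivative of the right side along a vector in $\ker A'$ is linear. So $A'$ is injective by Theorem \ref{thm:rigid}(1). Its rank is at most $\xi-|\Gamma|$. Hence $\Gamma=\emptyset$, and $A'$ parametrizes a maximal simplex. By Theorem \ref{thm:rigid}(2), $X_\infty=fy$ and $A'=fA$ for some $f\in\Mod$. Replace $\phi_n$ by $\phi_nf$.
\end{proof}

Thus the projection to the metric space $T(X)/\Mod$ has a limit at each point of $\Omega$. Its extension by these limits is continuous. This proves Theorem \ref{thm:main2}(1).

\begin{lemma}
The set $\Omega$ is open in $\partial_{GM}T(X)$.
\end{lemma}

\begin{proof}
Let $p\in\Omega$. Choose curves $F_j,\delta_l$ $(1\le j,l\le\xi)$ with $|\det(i(\Psi F_j,\delta_l))|=2c>0$. By Proposition \ref{prop:conv}, $p$ has an open neighborhood $\mathcal N$ in the compactification such that every $x\in\mathcal N\cap T(X)$ admits $\phi\in\Mod$ with
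$$d_T(\phi^{-1}x,y)\le1,\qquad\big|\det\big(K_x^{-1/2}\,i(\phi^{-1}F_j,\delta_l)\big)\big|\ge c.$$
Let $p'\in\mathcal N$ be a boundary point. These mapping classes normalize some sequence converging to $p'$, with $\Gamma=\emptyset$. By the determinant bound, the linear map in Proposition \ref{prop:formula} has rank at least $\xi$. So both simplices are maximal and the map is an isomorphism. Hence $p'\in\Omega$.
\end{proof}

\subsection{Sequences with bounded steps}
Let $y_n\to p\in\Omega$ have bounded steps, and take $\phi_n$ from Proposition \ref{prop:conv}. By proper discontinuity, the elements $\phi_{n+1}^{-1}\phi_n$ take finitely many values. The ratios $K_{n+1}/K_n$ are bounded above and below. So each value $\psi$ that is taken infinitely often satisfies $\psi\Psi=\lambda\Psi$ for some $\lambda>0$. In other words, $\psi$ acts on $\Delta'$ by the scalar $\lambda$.

By maximality, each complementary component of the curve vertices of $\Delta'$ is a pair of pants or is filled by a vertex. If there is a curve vertex, then $\lambda=1$. Otherwise the $\xi\ge2$ vertices are distinct ergodic measures on one filling foliation. If $\lambda\ne1$, this would be an invariant foliation of the pseudo-Anosov class $\psi^2$, and such foliations are uniquely ergodic \cite{FLP}. So $\lambda=1$ in all cases.

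Hence, for large $n$, $\phi_{n+1}^{-1}\phi_n$ fixes $\Delta'$ pointwise. By the Nielsen--Thurston classification, the stabilizer of a filling measured foliation, with its measure, is finite. So the multitwists about the curve vertices $\alpha_j$ have finite index in the pointwise stabilizer of $\Delta'$. Consequently
$$\phi_n^{-1}=\Big(\prod_jT_{\alpha_j}^{k_{j,n}}\Big)\rho_n,\qquad k_{j,n}=O(n),$$
where $\rho_n$ ranges over a finite set.

Choose curves with $i(\Psi F,\delta)>0$. Then $K_n^{1/2}$ is comparable to $i(\phi_n^{-1}F,\delta)$, which is $O(n)$ by \eqref{eq:twist}. So $d_T(x_0,y_n)\le\log n+O(1)$.

By \eqref{eq:twist}, the numbers $K_n^{-1/2}|k_{j,n}|$ are bounded. Along a subsequence they tend to limits $w_j$, and $\rho_n=\rho$. Then $\Psi F=\sum_jw_j\,i(\rho F,\alpha_j)\alpha_j$. Since the image of $\Psi$ spans a space of dimension $\xi$, the $\alpha_j$ form a pants decomposition and all $w_j$ are positive. Thus $p$ is the twist point of $\rho^{-1}y$ and $\{\rho^{-1}\alpha_j\}$ with these weights. This completes the proof of Theorem \ref{thm:main2}.\qed

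\subsection{Conclusion}
It remains to prove Theorem \ref{thm:main} and Corollary \ref{cor:lc}. Let $p\in\Omega$ be given by $(y,\Psi)$. The orbit of $y$ is discrete. Choose $\epsilon>0$ so that the $2\epsilon$-balls about its distinct points are disjoint. By Theorem \ref{thm:main2}(1), $p$ has a neighborhood $\mathcal N$ such that $\mathcal N\cap T(X)$ lies in the union of the $\epsilon$-balls. Each of these balls is relatively compact in $T(X)$. So it meets $\mathcal N$ in a set which is open and closed in $\mathcal N$.

It follows that $\mathcal N$ contains no connected neighborhood of $p$, which proves Corollary \ref{cor:lc}. A continuous path converging to $p$ would eventually stay in one ball, which is impossible. A quasi-geodesic ray sampled at the integers has bounded steps and escapes at linear speed. So it cannot converge to $p$, by Theorem \ref{thm:main2}(2).

Finally, a boundary point that is the limit of a sequence with bounded steps is a twist point or lies in the nowhere dense complement of $\Omega$. For a pants decomposition $P=\{\alpha_j\}$, let $B_P$ be the closed set of boundary points whose functions vanish on $P$. A twist point belongs to $B_P$ exactly when its pants decomposition is $P$. There are countably many $P$, so it suffices to show that $B_P$ has empty interior.

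By Proposition \ref{prop:dense}, a non-empty interior would contain a twist point $p$, with data $y,P,(w_j)$. Choose a curve $\delta$ crossing $\alpha_1$ and no other $\alpha_j$. Put $\psi_n=T_{\alpha_1}^nT_\delta$ and $k=i(T_\delta\alpha_1,\alpha_1)>0$. Then $\psi_n$ fixes $\alpha_2,\dots,\alpha_\xi$, and $\psi_n\alpha_1/(kn)\to\alpha_1$ by \eqref{eq:twist}. So the twist points with data $\psi_ny$, $\psi_nP$ and $(w_1/(kn),w_2,\dots,w_\xi)$ converge to $p$. None of them lies in $B_P$, a contradiction. This proves Theorem \ref{thm:main}.\qed

\end{document}
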